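\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rank Growth of Elliptic Curves in Cubic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an elliptic curve $E$ over $\Q$. By analogy with Goldfeld's conjecture, the rank of $E$ is expected to go up by exactly one in half of all cubic fields. There are $\asymp X$ cubic fields of absolute discriminant at most $X$, but for a general curve the rank has been shown to go up in only $X^{1/3-\eps}$ of them.

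We assume the Riemann Hypothesis for the L-functions of $E$ over fields of degree at most three, and prove that $\rank E(K)=\rank E(\Q)+1$ for a positive proportion of cubic fields $K$. The proportion is at least $3/56$ for every curve. The proof goes through the low-lying zeros of the degree four L-functions $L(s,E/K)/L(s,E)$. We compute their density in a range wide enough to show that at least a quarter of those with odd functional equation have a simple zero at the central point.
\end{abstract}
\maketitle

\section{Introduction}

Goldfeld's conjecture says that, in almost all quadratic fields, the rank of an elliptic curve $E/\Q$ grows by the least amount that the root number allows. The same should be true for the fields of any given degree with Galois group the full symmetric group. The first non-abelian case is that of cubic fields.

A cubic field over which $E$ acquires a point is easy to find, since one can intersect $E$ with a rational line. Such constructions have so far reached only a thin set of fields. In this paper we reach a positive proportion by finding simple central zeros of L-functions, which Heegner points then convert into rational points.

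The L-functions in question are the twists of $E$ by the two-dimensional Artin representations of cubic fields. There are about $X$ of them with conductor of size $X^2$. We detect simple zeros by the 1-level density. For this we must average the coefficients at primes larger than $X^{4/5}$, and cancellation is needed in the sum over primes as well as in the sum over fields.

All of our main results are conditional on the Riemann Hypothesis for the L-functions of $E$ over fields of degree at most three. No other conjecture is assumed. In particular we do not assume the parity conjecture or the finiteness of any Tate--Shafarevich group.

\section{Preliminaries}
\label{sec:prelim}

Let $E/\Q$ be an elliptic curve of conductor $N$, fixed from now on. For $p\nmid N$ put $\lambda_E(p)=a_p/\sqrt p$, so that $|\lambda_E(p)|\le 2$.

A \emph{cubic algebra} is an \'etale algebra of degree three, over $\Q$ unless we say otherwise. It is a cubic field, or $\Q\times k$ with $k$ quadratic, or $\Q^3$. We use $F$ for a cubic algebra, $K$ for a cubic field, and $\Delta_F$ for the discriminant of the maximal order of $F$. Algebras are counted up to isomorphism. The permutation representation attached to $F$ is $1\oplus\rho_F$, with $\rho_F$ of dimension two, and we set
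\[
L(s,E,\rho_F)=L(s,E/F)/L(s,E).
\]
If $F$ is a non-Galois field, this is the Rankin--Selberg convolution of the newform of $E$ \cite{BCDT} with a dihedral form. Otherwise it is a product of two Dirichlet twists of $L(s,E)$. In every case
\[
\Lambda(s)=Q_F^{s/2}(2\pi)^{-2s}\Gamma(s)^2L(s,E,\rho_F)
\]
is entire of order one and satisfies $\Lambda(s)=W_F\Lambda(2-s)$, with $W_F=\pm1$. The formula for the conductor of an induced representation shows that $NQ_F/\Delta_F^2$ is the norm of the conductor of $E/F$. This norm is determined by the algebras $F\otimes\Q_\ell$ for $\ell\mid N$, which have finitely many possibilities. Hence
\begin{equation}
\label{eq:conductor}
Q_F\asymp_E\Delta_F^2 .
\end{equation}
The growth of the analytic rank in $K$ is
\[
r_K=\ord_{s=1}L(s,E,\rho_K).
\]

By $\mathrm{RH}(E)$ we mean the following hypothesis: \emph{for every number field $k$ of degree at most three, the nontrivial zeros of $L(s,E/k)$ have real part $1$.} It implies the Riemann Hypothesis for every $L(s,E,\rho_F)$. By \cite[Theorem 5.15]{IK} and a trivial estimate for higher prime powers, it gives
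\begin{equation}
\label{eq:RH}
\sum_{p\le x,\ p\nmid N}\lambda_E(p)\lambda_F(p)\log p\ll_E x^{1/2}\log^2(x|\Delta_F|)\qquad(x\ge2).
\end{equation}
Here $\lambda_F(p)$ is the trace of Frobenius on the inertia invariants of $\rho_F$. Thus $1+\lambda_F(p)$ is the number of primes of $F$ above $p$ with residue degree one.

Let $\Sigma$ be a finite set of primes containing those that divide $6N$. Choose a sign $\pm$, and a cubic $\Q_\ell$-algebra $A_\ell$ for each $\ell\in\Sigma$. We call
\[
\cF=\{K:\ \pm\Delta_K>0,\ K\otimes\Q_\ell\cong A_\ell\text{ for all }\ell\in\Sigma\}
\]
a \emph{local family}. For a given $\Sigma$, the cubic fields are partitioned into finitely many local families. The root number $W_K$ is constant on each of them (see Section \ref{sec:sign}), and we call the family \emph{odd} if $W_K=-1$.

Fields are always ordered by $|\Delta_K|$, and a lower bound for a proportion means a lower bound for the lower density. By the Davenport--Heilbronn theorem \cite{DH}, three quarters of all cubic fields are complex. Every local family has positive density, and conditions at finitely many different places are independent. The splitting type $\tau$ at $p$ has the density $\delta_p(\tau)$ shown below. The last row gives the trace $\theta_K(p)$ of the square of Frobenius on the inertia invariants of $\rho_K$.
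\[
\begin{array}{c|ccccc}
\tau&(111)&(12)&(3)&(1^21)&(1^3)\\ \hline
(p^2+p+1)\,\delta_p(\tau)&p^2/6&p^2/2&p^2/3&p&1\\
\lambda_K(p)&2&0&-1&1&0\\
\theta_K(p)&2&2&-1&1&0
\end{array}
\]
These facts are contained in a theorem of Bhargava, Taniguchi and Thorne \cite[Theorem 1.3]{BTT}, which also gives uniformity in $p$. There is a constant $c_\cF>0$ such that, for $p\notin\Sigma$,
\begin{equation}
\label{eq:BTT}
\#\{K\in\cF:|\Delta_K|<X,\ \text{type $\tau$ at $p$}\}=c_\cF\,\delta_p(\tau)X+O\bigl(X^{5/6}+p^{2/3}X^{2/3+\eps}\bigr).
\end{equation}

Let $\phi$ be an even Schwartz function such that $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$ has compact support, where $e(x)=e^{2\pi ix}$. Write the nontrivial zeros of $L(s,E,\rho_K)$, with multiplicity, as $1+i\gamma$, and put
\[
D(K;\phi)=\sum_\gamma\phi\Bigl(\frac{\gamma}{2\pi}\log X^2\Bigr).
\]
By \eqref{eq:conductor} this is the natural scaling when $|\Delta_K|\asymp X$. Let $w$ be a nonnegative smooth function with compact support in $(0,\infty)$, not identically zero, and let $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}dx$. With $w_X(K)=w(|\Delta_K|/X)$ we define
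\[
\mathcal D(\cF;\phi,w_X)=\sum_{K\in\cF}D(K;\phi)w_X(K),\qquad \cN_X(\cF)=\sum_{K\in\cF}w_X(K).
\]
We have $\cN_X(\cF)=c_\cF\widetilde w(1)X+O(X^{5/6})$. The symmetry type of $\cF$ in the sense of Katz and Sarnak \cite{KS} should be orthogonal. For $\supp\widehat\phi\subset(-1,1)$ this predicts the mean value $\widehat\phi(0)+\frac12\phi(0)$ for $D(K;\phi)$, whichever the sign.

Implied constants may depend on $E$, $\cF$, $w$, $\phi$ and $\eps$, and on nothing else.

\section{Summary of Results}

\subsection{Main results}

The analytic result on which the others rest is a density theorem.

\begin{theorem}
\label{thm:density}
Assume $\mathrm{RH}(E)$, and let $\cF$ be a local family. If $\supp\widehat\phi\subset(-\frac12,\frac12)$, then as $X\to\infty$
\[
\mathcal D(\cF;\phi,w_X)=\Bigl[\widehat\phi(0)+\tfrac12\phi(0)+O\Bigl(\frac1{\log X}\Bigr)\Bigr]\cN_X(\cF).
\]
\end{theorem}

Support $(-\nu,\nu)$ bounds the average of $r_K$ by $\frac1\nu+\frac12$. In an odd family this forces simple zeros once $\nu>\frac25$.

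\begin{corollary}
\label{cor:analytic}
Assume $\mathrm{RH}(E)$. In every local family, the limit superior of the average of $r_K$ is at most $5/2$. In every odd local family, at least $1/4$ of the fields have $r_K=1$.
\end{corollary}

Combining this with the theory of Heegner points gives our main theorem.

\begin{theorem}
\label{thm:rank}
Let $E/\Q$ be any elliptic curve, and assume $\mathrm{RH}(E)$. Then
\begin{equation}
\label{eq:growth}
\rank E(K)=\rank E(\Q)+1\qquad\text{and}\qquad r_K=1
\end{equation}
for a positive proportion of cubic fields $K$. More precisely, \eqref{eq:growth} holds for
\begin{enumerate}
\item[(a)] at least $1/4$ of the fields in any odd local family of complex cubic fields;
\item[(b)] at least $1/8$ of the complex cubic fields with discriminant prime to $N$;
\item[(c)] at least $3/56$ of all cubic fields.
\end{enumerate}
\end{theorem}

Lemke Oliver and Thorne \cite[\S1]{LT} formulated the analogue of Goldfeld's conjecture for $S_d$-fields: the rank should stay the same in half of them and go up by one in the other half. Theorem \ref{thm:rank} proves, under $\mathrm{RH}(E)$, the weak (positive proportion) form of the second assertion for $d=3$. They showed unconditionally that the rank goes up in $\gg X^{1/3-\eps}$ cubic fields with $|\Delta_K|\le X$, which is the best earlier bound for a general curve that we know of. Their conditional result \cite[Theorem 1.5]{LT} has the same exponent when $d=3$. The parity conjecture would give growth throughout the odd families, though not by a known amount. Rank growth in the thin families of pure and of cyclic cubic fields is studied in \cite{TD} and \cite{FKK}. For $d=2$, the analogue of Corollary \ref{cor:analytic} is due to Heath-Brown \cite{HB2}, and a proof of Goldfeld's conjecture itself has recently been announced \cite{OAI}.

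Low-lying zeros of Artin L-functions twisted by a fixed cusp form were studied by Cho and Kim \cite{CK}, with support too small for our purpose. For the untwisted functions $\zeta_K(s)/\zeta(s)$, Shankar, S\"odergren and Templier \cite{SST} handled primes up to $X^{2/5-\eps}$ unconditionally, which corresponds to $\nu=\frac15$ in our scaling.

The closest earlier work is that of Ahlquist \cite{A}. Assuming the Riemann Hypothesis for quadratic and cubic fields, he handled primes up to $X^{1-\eps}$ in the untwisted family, and deduced that $\zeta_K(\frac12)\ne0$ for at least $75\%$ of cubic fields. Our Lemma \ref{lem:central} is a twisted version of his estimate and has the same outline. Shintani's functional equation leads to rings totally ramified at $p$, and the number of these is expressed through the coefficients $\lambda_F(p)$ of other cubic algebras. We need arbitrary local conditions in order to fix the root number, and we carry out two steps differently. We prove a reciprocity law for an arbitrary congruence weight (Lemma \ref{lem:reciprocity}), using the Poisson summation in Galois cohomology of O'Dorney \cite{O}. We also control the sieve to maximal orders by convexity. The technique of following Poisson summation with a reciprocity law, so that the Riemann Hypothesis can be applied to the sum over $p$, was used for the family of all elliptic curves by Young \cite{Y}.

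We do not obtain the conjectured proportion. Nor do we obtain nonvanishing in the even families, for which this method would need $\nu>\frac23$.

\subsection{Further results}

If $E/\Q$ has analytic rank at most one, then its rank equals its analytic rank \cite{GZ}, \cite{Ko}. For such a curve, the rank part of the Birch and Swinnerton-Dyer conjecture therefore holds over each field in Theorem \ref{thm:rank}. For curves of analytic rank zero we can also treat totally real fields.

\begin{theorem}
\label{thm:real}
Assume $\mathrm{RH}(E)$. Suppose that $L(1,E)\ne0$ and that $N$ is not a square. Then for at least $1/8$ of the totally real cubic fields $K$ with discriminant prime to $N$, the curve $E/K$ has rank one and finite Tate--Shafarevich group.
\end{theorem}

The modular curves $X_1(11)$, $X_1(14)$ and $X_1(15)$ are elliptic curves over $\Q$. Applying Theorem \ref{thm:rank} to them gives the following.

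\begin{corollary}
Let $n\in\{11,14,15\}$ and assume $\mathrm{RH}(X_1(n))$. For at least $3/56$ of all cubic fields $K$, there are infinitely many elliptic curves over $K$, with distinct $j$-invariants, that have a $K$-rational point of order $n$.
\end{corollary}

\subsection{Structure of the paper}

Section \ref{sec:method} reduces Theorem \ref{thm:density} to two sums over primes and collects the facts we need about cubic rings. Theorem \ref{thm:density} and Corollary \ref{cor:analytic} are proved in Section \ref{sec:density}, and Theorems \ref{thm:rank} and \ref{thm:real} in Section \ref{sec:rank}. The arguments using Galois cohomology are in Appendix \ref{app:cohomology}. A sum over quadratic fields is estimated in Appendix \ref{app:quadratic}.

\section{General Method of Proof}
\label{sec:method}

Let $K\in\cF$ with $|\Delta_K|\asymp X$. In the explicit formula for $L(s,E,\rho_K)$ (see \cite[Theorem 5.12]{IK}), the conductor contributes $\widehat\phi(0)+O(1/\log X)$ by \eqref{eq:conductor}. The gamma factor, the primes in $\Sigma$, and the powers $p^j$ with $j\ge3$ contribute $O(1/\log X)$. Thus
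\begin{equation}
\label{eq:explicit}
D(K;\phi)=\widehat\phi(0)-U_1(K)-U_2(K)+O\Bigl(\frac1{\log X}\Bigr),
\end{equation}
where
\begin{align*}
U_1(K)&=\frac1{\log X}\sum_{p\notin\Sigma}c_p\lambda_K(p)\,\widehat\phi\Bigl(\frac{\log p}{2\log X}\Bigr),\qquad c_p=\frac{\lambda_E(p)\log p}{\sqrt p},\\
U_2(K)&=\frac1{\log X}\sum_{p\notin\Sigma}(\lambda_E(p)^2-2)\,\theta_K(p)\frac{\log p}{p}\,\widehat\phi\Bigl(\frac{\log p}{\log X}\Bigr).
\end{align*}
The count \eqref{eq:BTT} suffices for the average of $U_2$. To average $U_1$ we pass from fields to rings.

Let $V$ be the space of binary cubic forms $f=f_0u^3+f_1u^2v+f_2uv^2+f_3v^3$, with the action $(\gamma f)(u,v)=(\det\gamma)^{-1}f((u,v)\gamma)$ of $\GL_2$. The orbits of $\GL_2(\Z)$ on $V(\Z)$ correspond to the isomorphism classes of cubic rings $R$. The correspondence preserves discriminants and identifies stabilizers with automorphism groups, and the same holds over $\Z_\ell$. Maximality at $\ell$ is a condition on $f$ modulo $\ell^2$. If it holds, then $f$ modulo $\ell$ has the splitting type of $\ell$ in $R\otimes\Q$. See \cite[\S2]{BTT} and \cite[\S2]{TT} for these facts. We consider only rings of discriminant $\Delta_R\ne0$.

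A \emph{weight modulo $n$} is a $\GL_2(\Z/n\Z)$-invariant function $\Phi$ on $V(\Z/n\Z)$. It defines a function of cubic rings which depends only on the rings $R\otimes\Z_\ell$ with $\ell\mid n$. Scalar matrices act by scalar multiplication, so $\Phi(tf)=\Phi(f)$ for every unit $t$. An example is the weight modulo $p$
\[
\lambda_p(f)=\#\{x\in\mathbb P^1(\Fp):f(x)=0\}-1.
\]
If $R$ is maximal at $p$, then $\lambda_p(R)=\lambda_{R\otimes\Q}(p)$. We have $|\lambda_p(R)|\le2$ unless $f\equiv0\pmod p$, in which case $\lambda_p(R)=p$ and $p^4\mid\Delta_R$.

Let $V^*\subset V(\Z)$ be the lattice of forms $g$ with $3\mid g_1$ and $3\mid g_2$. It is dual to $V(\Z)$ under the pairing
\[
[f,g]=f_3g_0-\tfrac13f_2g_1+\tfrac13f_1g_2-f_0g_3,
\]
which satisfies $[\gamma f,\gamma g]=(\det\gamma)[f,g]$. For a weight $\Phi$ modulo $n$ put
\[
\widehat\Phi(g)=\frac1{n^4}\sum_{f\in V(\Z/n\Z)}\Phi(f)\,e\Bigl(\frac{[f,g]}n\Bigr)\qquad(g\in V^*),
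\]
and put $\widehat\Phi(g)=0$ for the other $g\in V(\Z)$. Then $\widehat\Phi$ is a weight modulo $3n$, and $|\widehat\Phi|\le\max|\Phi|$. The Shintani zeta functions of $\Phi$ are
\[
\xi^\pm(s,\Phi)=\sum_{\pm\Delta_R>0}\frac{\Phi(R)}{|\Aut R|}\,|\Delta_R|^{-s}.
\]
We use Poisson summation in the form of the following theorem of Shintani \cite{Sh} and F.~Sato. See \cite[Theorems 1.2 and 4.3]{TT} and \cite[\S5]{SST}.

\begin{proposition}
\label{prop:shintani}
The series $\xi^\pm(s,\Phi)$ converge absolutely for $\Re s>1$, and the functions $(s-1)(s-\frac56)\xi^\pm(s,\Phi)$ extend to entire functions of finite order. They satisfy
\[
\begin{pmatrix}\xi^+(1-z,\Phi)\\ \xi^-(1-z,\Phi)\end{pmatrix}
=n^{4z}\,\mathbf G(z)\begin{pmatrix}\xi^+(z,\widehat\Phi)\\ \xi^-(z,\widehat\Phi)\end{pmatrix},
\]
where
\[
\mathbf G(z)=\frac{3^{6z-2}}{2\pi^{4z}}\,\Gamma(z)^2\,\Gamma(z-\tfrac16)\,\Gamma(z+\tfrac16)
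\begin{pmatrix}\sin2\pi z&\sin\pi z\\ 3\sin\pi z&\sin2\pi z\end{pmatrix}.
\]
\end{proposition}

By Stirling's formula, the entries of $\mathbf G(z)$ are $O(|z|^3)$ for $1\le\Re z\le\frac54$.

Finally, we need a majorant for the number of rings of a given discriminant. For an integer $d\ne0$, let $m(d)$ be the largest integer whose square divides $d$. Let $h_3(d)$ be the order of the $3$-torsion subgroup of the class group of $\Q(\sqrt d)$, and put
\[
H(d)=\bigl(h_3(d)+h_3(-3d)\bigr)\,m(d)^{1/3}.
\]

\begin{lemma}
\label{lem:count}
The number of cubic rings of discriminant $d$ is $O(H(d)|d|^\eps)$. Moreover, for every $q\ge1$,
\begin{equation}
\label{eq:majorant}
\sum_{d\ne0,\ q\mid m(d)}\frac{H(d)\,m(d)^{1/4}}{|d|^{1+\eps}}\ll q^{-17/12}.
\end{equation}
\end{lemma}

\begin{proof}
The first statement is standard, and a proof is included in Appendix \ref{app:cohomology}. For the second, write $d=d_0m^2$ with $d_0$ squarefree. The sum is at most
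\[
\sum_{d_0}\frac{h_3(d_0)+h_3(-3d_0)}{|d_0|^{1+\eps}}\ \sum_{m\ge1,\ q\mid m}m^{-17/12}.
\]
The sum over $d_0$ converges because $h_3$ is bounded on average \cite{DH}.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}
\label{sec:density}

Choose $\nu<\frac12$ with $\supp\widehat\phi\subset[-\nu,\nu]$. In view of \eqref{eq:explicit}, it is enough to prove that
\begin{align}
\label{eq:U2}
\sum_{K\in\cF}U_2(K)w_X(K)&=-\tfrac12\phi(0)\,\cN_X(\cF)+O(X/\log X),\\
\label{eq:U1}
\sum_{K\in\cF}U_1(K)w_X(K)&\ll X/\log X.
\end{align}

\subsection{The Squares of Primes}

By \eqref{eq:BTT}, the table in Section \ref{sec:prelim}, and partial summation,
\[
\sum_{K\in\cF}\theta_K(p)w_X(K)=\bigl(1+O(p^{-2})\bigr)\cN_X(\cF)+O\bigl(X^{5/6}+p^{2/3}X^{2/3+\eps}\bigr).
\]
Only primes $p\le X^\nu$ occur in $U_2$. The last error term therefore contributes $O(X^{5/6}+X^{2(1+\nu)/3+\eps})$, which is acceptable since $\nu<\frac12$. The prime number theorem for the Rankin--Selberg square of the newform of $E$ gives
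\[
\sum_{p\le x,\ p\notin\Sigma}(\lambda_E(p)^2-2)\frac{\log p}p=-\log x+O(1).
\]
Since $\int_0^\infty\widehat\phi(y)\,dy=\frac12\phi(0)$, partial summation yields \eqref{eq:U2}.

\subsection{The Central Estimate}

For a cubic algebra $F$ write
\[
B_F(P)=\sum_{p\le P,\ p\notin\Sigma}c_p\lambda_F(p).
\]
By \eqref{eq:RH} and partial summation,
\begin{equation}
\label{eq:B}
B_F(P)\ll\log^3(P|\Delta_F|)\qquad(P\ge2).
\end{equation}
The next lemma shows that the mean of $B_K(P)$ is bounded when $P$ is smaller than $X$ by a power.

\begin{lemma}
\label{lem:central}
Assume $\mathrm{RH}(E)$. For $2\le P\le X$ we have
\[
S(X,P):=\sum_{K\in\cF}B_K(P)w_X(K)\ll X+X^{1+\eps}(P/X)^{1/40}.
\]
\end{lemma}

This implies \eqref{eq:U1}. Indeed, the left side of \eqref{eq:U1} equals
\[
-\frac1{\log X}\int_2^{X^{2\nu}}S(X,P)\,d\,\widehat\phi\Bigl(\frac{\log P}{2\log X}\Bigr).
\]
In this range $S(X,P)\ll X$ because $2\nu<1$, and $\widehat\phi$ has bounded variation.

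\begin{proof}[Proof of Lemma \ref{lem:central}]
We first estimate
\[
T(X,P)=\sum_F\frac{B_F(P)}{|\Aut F|}\,w\Bigl(\frac{|\Delta_F|}X\Bigr),
\]
where $F$ runs over all cubic algebras with the sign and the local conditions that define $\cF$.

An orbit of $\GL_2(\Z_\ell)$ with nonzero discriminant is compact and open in $V(\Z_\ell)$. Hence there is an integer $n_0$, whose prime factors are exactly the primes in $\Sigma$, such that the condition
\[
R\otimes\Z_\ell\text{ is isomorphic to the maximal order of }A_\ell\text{ for all }\ell\in\Sigma
\]
is defined modulo $n_0$. For squarefree $q$ prime to $n_0$, let $\Phi_q$ be the indicator function of the rings that satisfy this condition and are nonmaximal at every prime dividing $q$. It is a weight modulo $n_q=n_0q^2$. Put
\[
Z_q(s)=\sum_{p\le P,\ p\notin\Sigma}c_p\,\xi^\pm(s,\lambda_p\Phi_q).
\]
By inclusion--exclusion and Mellin inversion,
\begin{equation}
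\label{eq:mellin}
T(X,P)=\sum_{(q,n_0)=1}\frac{\mu(q)}{2\pi i}\int_{(2)}Z_q(s)\,\widetilde w(s)X^s\,ds.
\end{equation}

Let $0<\eps\le\frac1{120}$. In Section \ref{sec:lines} we prove that
\begin{align}
\label{eq:right}
Z_q(1+\eps+it)&\ll q^{-17/12}P^\eps,\\
\label{eq:left}
Z_q(-\eps+it)&\ll q^{10}P^{1+3\eps}(1+|t|)^4.
\end{align}
The function $Y_q(s)=(s-1)(s-\frac56)(s+2)^{-6}Z_q(s)$ is holomorphic and of finite order in the strip $-\eps\le\Re s\le1+\eps$, and it is bounded on the two edges. The Phragm\'en--Lindel\"of principle gives
\[
Y_q(\sigma+it)\ll q^{-17/12}P^\eps\bigl(q^{137/12}P^{1+2\eps}\bigr)^{\vartheta},\qquad\vartheta=\frac{1+\eps-\sigma}{1+2\eps}.
\]
For $\sigma\ge\frac{39}{40}$ we have $\vartheta\le\frac1{30}$, and so
\[
Y_q(\sigma+it)\ll q^{-373/360}P^{1/40+2\eps}\qquad(\tfrac{39}{40}\le\sigma\le1+\eps).
\]
This bound is summable over $q$, and it also bounds the residue of $Z_q$ at $s=1$. We move each contour in \eqref{eq:mellin} to $\Re s=\frac{39}{40}$, using the rapid decay of $\widetilde w$. The only possible pole crossed is at $s=1$, and we obtain
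\begin{equation}
\label{eq:T}
T(X,P)=C_1(P)X+O\bigl(X^{39/40}P^{1/40+2\eps}\bigr),
\end{equation}
where $C_1(P)$ does not depend on $X$.

Non-Galois fields have the same weight in $T$ as in $S$. Cyclic fields and $\Q^3$ have square discriminant, so by Lemma \ref{lem:count} and \eqref{eq:B} they contribute $O(X^{2/3+\eps})$ to either sum. By Lemma \ref{lem:quadratic}, the algebras $\Q\times k$ contribute $C_2(P)X+O((XP)^{1/2+\eps})$ to $T$. After renaming $\eps$, we conclude that
\[
S(X,P)=C(P)X+O\bigl(X^{1+\eps}(P/X)^{1/40}\bigr)\qquad\text{for all }X\ge P,
\]
where $C(P)$ does not depend on $X$.

To identify $C(P)$, fix $P$ and let $X\to\infty$. By \eqref{eq:BTT} the mean of $\lambda_K(p)$ is $p/(p^2+p+1)$. Therefore
\[
C(P)=c_\cF\,\widetilde w(1)\sum_{p\le P,\ p\notin\Sigma}\frac{p\,c_p}{p^2+p+1}\ll\sum_p\frac{\log p}{p^{3/2}}\ll1.
\]
This proves the lemma, subject to \eqref{eq:right} and \eqref{eq:left}.
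\end{proof}

\subsection{A Complete Character Sum}

Let $p>3$. Put $\kappa_p(g)=1$ if $g$ is congruent modulo $p$ to a scalar multiple (possibly zero) of the cube of a linear form, and $\kappa_p(g)=0$ otherwise. The following evaluation is known (see \cite{TT} and \cite{SST}), and we include the short proof.

\begin{lemma}
\label{lem:fourier}
For $g\in V^*$ we have $\widehat\lambda_p(g)=\kappa_p(g)/p$. If $\kappa_p(R)=1$, then $p^2\mid\Delta_R$. If $p^2\,\|\,\Delta_R$, then $\kappa_p(R)=1$ if and only if $p$ is totally ramified in $R\otimes\Q$.
\end{lemma}

\begin{proof}
We have $f(x,y)=[f,(yu-xv)^3]$. So the indicator function of the hyperplane $f(x,y)=0$ has Fourier transform $1/p$ on the line spanned by $(yu-xv)^3$, and $0$ elsewhere. These $p+1$ lines meet only at the origin. There the constant $-1$ in $\lambda_p$ reduces the total from $(p+1)/p$ to $1/p$. This proves the first statement.

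Suppose that $\kappa_p(R)=1$, and let $f$ correspond to $R$. If $f\equiv0\pmod p$, then $p^4\mid\Delta_R$. Otherwise $f$ is equivalent over $\Z_p$ to $a_0u^3+p(a_1u^2v+a_2uv^2+a_3v^3)$ with $p\nmid a_0$. This form has discriminant congruent to $-27p^2a_0^2a_3^2$ modulo $p^3$. Thus $p^2\mid\Delta_R$. If $p^2\,\|\,\Delta_R$, then the form is Eisenstein and $p$ is totally ramified.

Conversely, suppose that $p$ is totally ramified and $p^2\,\|\,\Delta_R$. Then $p^2\,\|\,\Delta_{R\otimes\Q}$, so $R$ is maximal at $p$ and $f$ has a triple root modulo $p$.
\end{proof}

\subsection{A Reciprocity Law}

After the functional equation we must count rings of discriminant $p^2d$ that are totally ramified at $p$. These rings change with $p$, so \eqref{eq:RH} cannot be applied to them. The next lemma expresses their number through the splitting of $p$ in a fixed set of algebras. It is proved in Appendix \ref{app:cohomology}.

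\begin{lemma}
\label{lem:reciprocity}
Let $\omega$ be a weight modulo $n$ with $|\omega|\le1$, and let $d\ne0$ be an integer. There are complex numbers $b(F)$, depending only on $\omega$ and $d$ and indexed by the cubic algebras unramified at all primes not dividing $6nd$, such that
\begin{equation}
\label{eq:reciprocity}
\sum_{\substack{\Delta_R=p^2d\\ p\text{ totally ramified in }R\otimes\Q}}\frac{\omega(R)}{|\Aut R|}=\sum_Fb(F)\lambda_F(p)
\end{equation}
for every prime $p\nmid6nd$. They satisfy
\[
\sum_F|b(F)|\ll_\eps H(d)\,(n|d|)^\eps.
\]
\end{lemma}

\subsection{Estimates on Two Vertical Lines}
\label{sec:lines}

\begin{proof}[Proof of \eqref{eq:right}]
Let $R$ have discriminant $d$, and let $F=R\otimes\Q$. Then $\lambda_p(R)=\lambda_F(p)$ unless $p\mid d$. If $\lambda_p(R)=p>3$, then $p^2\mid m(d)$, so that $\sqrt p\le m(d)^{1/4}$. Together with \eqref{eq:B}, this gives
\[
\sum_{p\le P,\ p\notin\Sigma}c_p\lambda_p(R)\ll\log^3(P|d|)+m(d)^{1/4}\sum_{p\mid d}\log p\ll(P|d|)^{\eps/4}m(d)^{1/4}.
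\]
If $\Phi_q(R)\ne0$, then $q\mid m(d)$. The bound now follows from Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:left}]
Put $z=1+\eps-it$, and apply Proposition \ref{prop:shintani} to each term of $Z_q(1-z)$.

If $p\mid q$, then $\lambda_p\Phi_q$ is a weight modulo $n_q$, and its Fourier transform is bounded by $p$. These primes contribute
\[
\ll n_q^{4+4\eps}(1+|t|)^3\sum_{p\mid q}p\,|c_p|\ll q^{10}(1+|t|)^3.
\]

If $p\nmid q$, then $\lambda_p\Phi_q$ is a weight modulo $pn_q$. Both factors are invariant under multiplication by units. By the Chinese remainder theorem and Lemma \ref{lem:fourier}, the Fourier transform is therefore $p^{-1}\kappa_p\widehat\Phi_q$. The entries of $n_q^{4z}\mathbf G(z)$ are $O(q^{8+8\eps}(1+|t|)^3)$. So it suffices to prove that
\begin{equation}
\label{eq:dual}
\sum_{p\le P,\ p\nmid n_q}c_p\,p^{4z-1}\sum_R\frac{\kappa_p(R)\widehat\Phi_q(R)}{|\Aut R|\,|\Delta_R|^z}\ll q^\eps P^{1+3\eps}(1+|t|),
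\end{equation}
where $R$ runs over the rings whose discriminant has one given sign. By Lemma \ref{lem:fourier} we may write $\Delta_R=p^2d$. There are two cases.

\medskip
\noindent{\bf Case 1.} Suppose that $p\mid d$. Since $H(p^2d)=p^{1/3}H(d)$, Lemma \ref{lem:count} shows that these terms contribute
\[
\ll\sum_{d\ne0}\frac{H(d)}{|d|^{1+3\eps/4}}\sum_{p\mid d,\ p\le P}p^{5/6+5\eps/2}\log p\ll P^{5/6+3\eps}.
\]

\medskip
\noindent{\bf Case 2.} Suppose that $p\nmid d$. Then $\kappa_p$ picks out the rings that are totally ramified at $p$. We apply Lemma \ref{lem:reciprocity} with $\omega=\widehat\Phi_q$ and $n=3n_q$, and call the resulting coefficients $b_d(F)$. The contribution is
\[
\sum_d\frac1{|d|^z}\sum_Fb_d(F)\sum_{p\le P,\ p\nmid n_qd}\lambda_E(p)\lambda_F(p)(\log p)\,p^{2z-3/2}.
\]
Each $F$ here is unramified outside $n_qd$, so $|\Delta_F|\ll(qd)^2$. Omitting the primes that divide $n_qd$ changes the sum in \eqref{eq:RH} by $O(\log(n_q|d|))$. By \eqref{eq:RH} and partial summation, the innermost sum is therefore
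\[
\ll(1+|t|)\,P^{1+2\eps}\log^2(Pq|d|).
\]
We sum over $F$ using $\sum_F|b_d(F)|\ll H(d)(q|d|)^{\eps/4}$, and then over $d$ using \eqref{eq:majorant}. This proves \eqref{eq:dual}.
\end{proof}

Lemma \ref{lem:central} and Theorem \ref{thm:density} now follow. A trivial estimate of the sum over $p$ in Case 2 would replace $P$ by $P^{3/2}$ in \eqref{eq:left}. That would give only $\nu<\frac13$, which is too small for Corollary \ref{cor:analytic}.

\subsection{Proof of Corollary \ref{cor:analytic}}

This is the usual positivity argument, as in \cite{ILS}. Choose a smooth, real, even function $h$ supported in $(-\frac14,\frac14)$, with $\int h=1$ and $\int h^2\le2+\eps$. Put $\phi=(\widehat h)^2$. Then $\phi\ge0$ and $\phi(0)=1$. Its transform $\widehat\phi=h*h$ is supported in $(-\frac12,\frac12)$, and $\widehat\phi(0)\le2+\eps$.

Under $\mathrm{RH}(E)$ every $\gamma$ is real, so $r_K\le D(K;\phi)$. Choose $w$ at least $1$ on $[\frac12,1]$, with $\int w\le\frac12+\eps$. Applying Theorem \ref{thm:density} and letting $\eps\to0$, we find that
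\[
\sum_{K\in\cF,\ X/2<|\Delta_K|\le X}r_K\le\Bigl(\frac52+o(1)\Bigr)\frac{c_\cF X}2.
\]
Summing over dyadic intervals proves the first assertion.

In an odd family, either $r_K=1$ or $r_K\ge3$. If $\alpha$ is the proportion of fields up to $X$ with $r_K=1$, then $\alpha+3(1-\alpha)\le\frac52+o(1)$. Hence $\alpha\ge\frac14-o(1)$. \qed

\section{Proof of the Theorems on Rank Growth}
\label{sec:rank}

\subsection{The Root Number}
\label{sec:sign}

The sign $W_K$ is the quotient of the root numbers of $E/K$ and $E/\Q$, and each of these is a product of local root numbers. The local root number is $-1$ at an archimedean place and $+1$ at a place of good reduction. Hence (cf.\ \cite{VD}, \cite[\S3]{LT})
\[
W_K=\sgn(\Delta_K)\prod_{\ell\mid N}\eta_\ell(K),\qquad\eta_\ell(K)=W(E/\Q_\ell)\prod_{\mathfrak l\mid\ell}W(E/K_{\mathfrak l}).
\]
The sign $\eta_\ell(K)$ depends only on $K\otimes\Q_\ell$, so $W_K$ is constant on a local family.

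If $\ell$ is unramified in $K$, then $\rho_K$ is locally a sum of two unramified characters, whose product takes the value $\bigl(\frac{\Delta_K}\ell\bigr)$ at $\ell$. Twisting by an unramified character $\chi$ multiplies the local root number by $\chi(\ell)^{v_\ell(N)}$. It follows that
\begin{equation}
\label{eq:eta}
\eta_\ell(K)=\Bigl(\frac{\Delta_K}\ell\Bigr)^{v_\ell(N)}\qquad(\ell\nmid\Delta_K).
\end{equation}

\begin{lemma}
\label{lem:sign}
We have $W_K=-1$ for at least $2/7$ of the complex cubic fields, and for at least $1/2$ of those with $(\Delta_K,N)=1$. If $N$ is not a square, then $W_K=-1$ for $1/2$ of the totally real cubic fields with $(\Delta_K,N)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, $\eta_\ell(K)=1$ for the splitting types $(111)$ and $(3)$. Together these have density $\ell^2/(2(\ell^2+\ell+1))\ge\frac27$. So the mean $e_\ell$ of $\eta_\ell$ lies in $[-\frac37,1]$. This interval is closed under multiplication. The proportion of complex fields with $W_K=-1$ is therefore
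\[
\frac12\Bigl(1+\prod_{\ell\mid N}e_\ell\Bigr)\ge\frac27.
\]

If $(\Delta_K,N)=1$, then $W_K=\sgn(\Delta_K)\bigl(\frac{\Delta_K}N\bigr)$. Among such fields of either signature, the symbols $\bigl(\frac{\Delta_K}\ell\bigr)$ for $\ell\mid N$ are independent and have mean zero. So $\bigl(\frac{\Delta_K}N\bigr)$ has mean zero unless $N$ is a square, in which case it equals $1$.
\end{proof}

\subsection{Complex Cubic Fields}

We use the following known theorem. The Heegner point is nontrivial by the Gross--Zagier formula of Yuan, Zhang and Zhang \cite[Chapter 1]{YZZ}, which allows arbitrary ramification. The upper bound is Nekov\'a\v r's form of Kolyvagin's theorem \cite[Theorem 3.2]{N}.

\begin{proposition}
\label{prop:heegner}
Let $k$ be an imaginary quadratic field, and let $\chi$ be a finite order Hecke character of $k$ that is trivial on the id\`eles of $\Q$. Let $k_\chi$ be the abelian extension of $k$ cut out by $\chi$. Suppose that $E$ does not have complex multiplication by an order in a subfield of $k_\chi$. If $L(s,E/k,\chi)$ has a simple zero at $s=1$, then the $\chi$-eigenspace of $E(k_\chi)\otimes\C$ has dimension one.
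\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $K$ be a complex cubic field with $r_K=1$. Its Galois closure $\widetilde K$ has group $S_3$, and its only quadratic subfield is the imaginary field $k=\Q(\sqrt{\Delta_K})$. By Lemma \ref{lem:count}, only $O_k(X^{2/3+\eps})$ fields with $|\Delta_K|\le X$ give rise to any one $k$. Discarding a set of density zero, we may assume that $E$ has no complex multiplication by an order in $k$.

Let $\chi$ be a cubic character cutting out $\widetilde K/k$. Complex conjugation sends $\chi$ to $\chi^{-1}$. So the restriction of $\chi$ to the id\`eles of $\Q$ has order dividing both $2$ and $3$, and it is trivial. The representation $\rho_K$ is induced from $\chi$, whence $L(s,E/k,\chi)=L(s,E,\rho_K)$. Thus Proposition \ref{prop:heegner} applies.

Let $a$ and $c$ be the multiplicities of the trivial representation and of $\rho_K$ in $E(\widetilde K)\otimes\C$. The $\chi$-eigenspace has dimension $c$, so $c=1$. The subspace fixed by a transposition has dimension $a+c$, and $a=\rank E(\Q)$. Hence $\rank E(K)=\rank E(\Q)+1$.

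Part (a) now follows from Corollary \ref{cor:analytic}. We sum over the odd local families and use Lemma \ref{lem:sign}. This gives the proportion $\frac14\cdot\frac12=\frac18$ in (b), and the proportion $\frac14\cdot\frac27\cdot\frac34=\frac3{56}$ in (c).
\end{proof}

\subsection{Totally Real Cubic Fields}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Lemma \ref{lem:sign} and Corollary \ref{cor:analytic}, at least $1/8$ of the fields in question have $r_K=1$. Since $L(1,E)\ne0$, the function $L(s,E/K)$ then has a simple zero at $s=1$. The curve $E/K$ is modular \cite{DNS}. By Zhang's theorem \cite[Theorem A]{Z}, a modular elliptic curve of analytic rank at most one over a totally real field of odd degree has rank equal to its analytic rank, and its Tate--Shafarevich group is finite.
\end{proof}

\appendix

\section{A Summation Formula in Galois Cohomology}
\label{app:cohomology}

Here we prove Lemma \ref{lem:reciprocity} and the first statement of Lemma \ref{lem:count}. Nothing in this appendix is conditional.

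Let $\chi_d$ be the character of order at most two attached to $\Q(\sqrt d)$, and let $M$ be $\Z/3\Z$ with Galois action through $\chi_d$. Its dual $M'=\operatorname{Hom}(M,\mu_3)$ is the corresponding module for $-3d$. Let $\mathcal S$ consist of $\infty$ and the primes dividing $6nd$. For a finite set of places $\mathcal T\supset\mathcal S$, write $H^1_{\mathcal T}(M)$ for the finite group of classes in $H^1(\Q,M)$ that are unramified outside $\mathcal T$.

We use the following local facts \cite[Chapter VII]{NSW}. The Tate pairing
\[
\langle\ ,\ \rangle_v:H^1(\Q_v,M)\times H^1(\Q_v,M')\to\Q/\Z
\]
is perfect. Both groups vanish at $v=\infty$, and they always have order at most $27$. For $p\notin\mathcal S$ the unramified subgroups are exact annihilators of each other, and
\begin{equation}
\label{eq:localorders}
|H^1_{\mathrm{ur}}(\Q_p,M)|=|H^0(\Q_p,M)|,\qquad|H^1(\Q_p,M)|=|H^0(\Q_p,M)|\,|H^0(\Q_p,M')|.
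\end{equation}

Restriction to $\Q(\sqrt d)$ is injective on $H^1(\Q,M)$. It sends a class of $H^1_{\mathcal S}(M)$ that is locally trivial on $\mathcal S$ to an everywhere unramified character of order dividing three. The same holds for $M'$ and $\Q(\sqrt{-3d})$. Hence
\begin{equation}
\label{eq:H1bound}
|H^1_{\mathcal S}(M)|\le27^{|\mathcal S|}h_3(d),\qquad|H^1_{\mathcal S}(M')|\le27^{|\mathcal S|}h_3(-3d).
\end{equation}

\subsection{Algebras and Orders}

A cocycle $\zeta$ with values in $M$ defines the Galois action $t\mapsto\chi_d(\sigma)t+\zeta(\sigma)$ on the three-element set $\Z/3\Z$. This identifies cocycles with homomorphisms to $S_3$ of sign $\chi_d$. A class $x\in H^1(\Q,M)$ thus gives a cubic algebra $F_x$ with discriminant in $d\,\Q^{\times2}$, and the same construction works over each $\Q_\ell$. An algebra $F$ arises from $6/|\Aut F|$ homomorphisms, and a class contains $3/|H^0(\Q,M)|$ cocycles. So for any finitely supported function $J$ of cubic algebras,
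\begin{equation}
\label{eq:mass}
\sum_{\Delta_F\in d\,\Q^{\times2}}\frac{J(F)}{|\Aut F|}=\frac1{2|H^0(\Q,M)|}\sum_{x\in H^1(\Q,M)}J(F_x).
\end{equation}

At a prime $p\notin\mathcal S$, inertia acts on the three-element set by translations. So $F_x$ is unramified at $p$ if the localization $x_p$ is unramified. Otherwise it is totally ramified, with $p^2\,\|\,\Delta_{F_x}$.

In the same way a class $y\in H^1_{\mathcal S}(M')$ gives an algebra $F_y$ unramified outside $\mathcal S$. Its three-element set is a torsor under $M'$. It has $|H^0(\Q_p,M')|$ points over $\Q_p$ if $y_p=0$, and none otherwise. Therefore
\begin{equation}
\label{eq:fixedpoints}
\lambda_{F_y}(p)=|H^0(\Q_p,M')|\,\mathbf 1_{y_p=0}-1\qquad(p\notin\mathcal S).
\end{equation}

For $x_{\mathcal S}=(x_v)\in\prod_{v\in\mathcal S}H^1(\Q_v,M)$ define
\[
g(x_{\mathcal S})=\sum_{(R_\ell)}\omega\bigl((R_\ell)\bigr).
\]
The sum is over all choices, for the primes $\ell\in\mathcal S$, of a $\Z_\ell$-order $R_\ell\subset F_{x_\ell}$ whose discriminant has valuation $v_\ell(d)$. The summand makes sense because $\omega$ depends only on the completions at primes dividing $n$.

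By Datskovsky and Wright \cite[Theorem 6.1]{DW}, the number of orders of index $\ell^j$ in the maximal order of a cubic $\Q_\ell$-algebra is the coefficient of $t^j$ in
\[
\frac{\prod_i(1+t^{\mathrm f_i})}{(1-t^2)(1-\ell t^3)},
\]
where the $\mathrm f_i$ are the residue degrees. This coefficient is $1$ for $j=0$, and at most $8(j+1)\ell^{j/3}$ in general. In the sum defining $g$, the exponent $j$ is determined by $x_\ell$ and is at most $v_\ell(m(d))$. Hence
\begin{equation}
\label{eq:gbound}
\max|g|\ll_\eps m(d)^{1/3+\eps}.
\end{equation}

By the orbit--stabilizer theorem, counting isomorphism classes of rings $R$ with $R\otimes\Q\cong F$ with weight $1/|\Aut R|$ is the same as counting orders $R\subset F$ with weight $1/|\Aut F|$. An order is determined by its completions. These may be chosen freely, provided that almost all of them are maximal.

Take $\omega=1$ and $n=1$. By \eqref{eq:mass},
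\[
\sum_{\Delta_R=d}\frac1{|\Aut R|}=\frac1{2|H^0(\Q,M)|}\sum_{x\in H^1_{\mathcal S}(M)}g(x_{\mathcal S}).
\]
Since $|\Aut R|\le6$, the first statement of Lemma \ref{lem:count} follows from \eqref{eq:H1bound} and \eqref{eq:gbound}.

\subsection{Poisson Summation}

For a function $G$ on $\prod_{v\in\mathcal T}H^1(\Q_v,M)$, define a function on $\prod_{v\in\mathcal T}H^1(\Q_v,M')$ by
\[
\widehat G(y)=\prod_{v\in\mathcal T}|H^0(\Q_v,M)|^{-1}\sum_xG(x)\,e\Bigl(\sum_{v\in\mathcal T}\langle x_v,y_v\rangle_v\Bigr).
\]
The following is the summation formula of \cite{O}, in the case that we need.

\begin{lemma}
\label{lem:poisson}
We have
\[
\frac1{|H^0(\Q,M)|}\sum_{x\in H^1_{\mathcal T}(M)}G(x_{\mathcal T})=\frac1{|H^0(\Q,M')|}\sum_{y\in H^1_{\mathcal T}(M')}\widehat G(y_{\mathcal T}).
\]
\end{lemma}

\begin{proof}
By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the images of $H^1_{\mathcal T}(M)$ and $H^1_{\mathcal T}(M')$ in the two local products are exact annihilators of each other. Poisson summation on a finite abelian group shows that the two sides agree up to a positive factor independent of $G$. When $G$ is the indicator function of $0$, the asserted identity reads
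\[
\frac{\#\{x\in H^1_{\mathcal T}(M):x_{\mathcal T}=0\}}{|H^1_{\mathcal T}(M')|}=\frac{|H^0(\Q,M)|}{|H^0(\Q,M')|}\prod_{v\in\mathcal T}\frac1{|H^0(\Q_v,M)|}.
\]
This is the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} for the zero local conditions on $\mathcal T$. So the factor is $1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reciprocity}}

Let $p\notin\mathcal S$ and $\mathcal T=\mathcal S\cup\{p\}$. A ring counted in \eqref{eq:reciprocity} is maximal at $p$, and it is maximal and unramified at every prime outside $\mathcal T$. For $\ell\in\mathcal S$ we have $v_\ell(p^2d)=v_\ell(d)$, and the sign of the discriminant is fixed by its square class. By \eqref{eq:mass}, the left side of \eqref{eq:reciprocity} therefore equals
\[
\frac1{2|H^0(\Q,M)|}\sum_{x\in H^1_{\mathcal T}(M)}g(x_{\mathcal S})\,g_p(x_p),
\]
where $g_p$ is the indicator function of the ramified classes in $H^1(\Q_p,M)$. The function $g$ does not depend on $p$.

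We apply Lemma \ref{lem:poisson}. Write $g_p$ as $1$ minus the indicator function of the unramified subgroup. Then \eqref{eq:localorders} gives
\[
\widehat g_p(y_p)=|H^0(\Q_p,M')|\,\mathbf 1_{y_p=0}-\mathbf 1_{y_p\text{ unramified}}.
\]
This vanishes unless $y\in H^1_{\mathcal S}(M')$, and in that case it equals $\lambda_{F_y}(p)$ by \eqref{eq:fixedpoints}. So the left side of \eqref{eq:reciprocity} is
\[
\frac1{2|H^0(\Q,M')|}\sum_{y\in H^1_{\mathcal S}(M')}\widehat g(y_{\mathcal S})\,\lambda_{F_y}(p).
\]
Neither the range of summation nor the coefficients depend on $p$. Collecting the terms with $F_y\cong F$ defines $b(F)$.

Finally, $|\widehat g|\le27^{|\mathcal S|}\max|g|$. By \eqref{eq:H1bound} and \eqref{eq:gbound},
\[
\sum_F|b(F)|\le27^{2|\mathcal S|}\,h_3(-3d)\max|g|\ll_\eps H(d)(n|d|)^\eps .
\]
This completes the proof. \qed

\section{A Sum over Quadratic Fields}
\label{app:quadratic}

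This appendix is also unconditional.

\begin{lemma}
\label{lem:quadratic}
Let $k$ run over the quadratic fields for which $\Q\times k$ has the sign and the local conditions that define $\cF$. For $X,P\ge2$,
\[
\frac12\sum_kB_{\Q\times k}(P)\,w\Bigl(\frac{|\Delta_k|}X\Bigr)=C_2(P)X+O\bigl((XP)^{1/2+\eps}\bigr),
\]
where $C_2(P)$ does not depend on $X$.
\end{lemma}

\begin{proof}
We may assume that such fields exist. The conditions fix the class of $\Delta_k$ modulo squares in $\R$ and in $\Q_\ell$ for each $\ell\in\Sigma$. Put $n_*=4\prod_{\ell\in\Sigma}\ell$. Since $2\in\Sigma$, we have $\Delta_k=\Delta_0a$ with $\Delta_0$ fixed. Here $a$ runs over the positive squarefree integers in one coset of the squares in $(\Z/n_*\Z)^\times$. The value $\Delta_0a=1$ must be omitted if it occurs, which costs $O(P^{1/2})$.

We have $\lambda_{\Q\times k}(p)=1+\bigl(\frac{\Delta_0a}p\bigr)$. Detect the coset by the real characters $\psi$ modulo $n_*$, and apply Mellin inversion. This leads to the series
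\[
\sum_{a\ge1}\frac{\mu^2(a)\chi(a)}{a^s}=\frac{L(s,\chi)}{L(2s,\chi^2)},\qquad\chi=\psi\quad\text{or}\quad\chi=\psi\cdot\Bigl(\frac\cdot p\Bigr).
\]
Move the contour to $\Re s=\frac12+\eps$. A pole is crossed only when $\chi=\psi$ is principal, and it gives a term $C_2(P)X$. On the new line $1/L(2s,\chi^2)\ll1$. The terms with $\chi=\psi$ contribute $O(X^{1/2+\eps}P^{1/2})$.

For the other terms we use Heath-Brown's estimate \cite[Theorem 2]{HB1}. For fixed $\sigma\in[\frac12,1]$ it gives
\[
\sum_\chi|L(\sigma+it,\chi)|^4\ll\bigl(Q(1+|t|)\bigr)^{1+\eps},
\]
where $\chi$ runs over the nonprincipal real primitive characters of conductor at most $Q$. For a given $\psi$, distinct primes $p$ give distinct primitive characters, of conductor $O(p)$. H\"older's inequality on dyadic ranges now yields
\[
\sum_{p\le P,\ p\notin\Sigma}|c_p|\,\Bigl|L\Bigl(\tfrac12+\eps+it,\ \psi\cdot\Bigl(\frac\cdot p\Bigr)\Bigr)\Bigr|\ll P^{1/2+\eps}(1+|t|).
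\]
The lemma follows from the rapid decay of $\widetilde w$.
\end{proof}

\begin{thebibliography}{BCDT}

\bibitem[A]{A} V. Ahlquist, \emph{Averages of Artin characters and their relation to the Davenport--Heilbronn theorem}, arXiv:2610.01837.

\bibitem[BTT]{BTT} M. Bhargava, T. Taniguchi and F. Thorne, \emph{Improved error estimates for the Davenport--Heilbronn theorems}, Math. Ann. 389 (2024); arXiv:2107.12819.

\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem[CK]{CK} P. J. Cho and H. H. Kim, \emph{Low lying zeros of Artin L-functions}, Math. Z. 279 (2015), 669--688.

\bibitem[DW]{DW} B. Datskovsky and D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms. II: Local theory}, J. Reine Angew. Math. 367 (1986), 27--75.

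\bibitem[DH]{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A 322 (1971), 405--420.

\bibitem[DNS]{DNS} M. Derickx, F. Najman and S. Siksek, \emph{Elliptic curves over totally real cubic fields are modular}, Algebra Number Theory 14 (2020), 1791--1800.

\bibitem[DoT]{TD} T. Dokchitser, \emph{Ranks of elliptic curves in cubic extensions}, Acta Arith. 126 (2007), 357--360.

\bibitem[DoV]{VD} V. Dokchitser, \emph{Root numbers of non-abelian twists of elliptic curves}, Proc. London Math. Soc. (3) 91 (2005), 300--324.

\bibitem[FKK]{FKK} J. Fearnley, H. Kisilevsky and M. Kuwata, \emph{Vanishing and non-vanishing Dirichlet twists of L-functions of elliptic curves}, J. London Math. Soc. (2) 86 (2012), 539--557.

\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of L-series}, Invent. Math. 84 (1986), 225--320.

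\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. 122 (2004), 591--623.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of L-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem[Ko]{Ko} V. A. Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift, Vol. II, Birkh\"auser, 1990, 435--483.

\bibitem[LT]{LT} R. J. Lemke Oliver and F. Thorne, \emph{Rank growth of elliptic curves in nonabelian extensions}, Int. Math. Res. Not. (2021); arXiv:1810.04018.

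\bibitem[N]{N} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, L-functions and Galois Representations, London Math. Soc. Lecture Note Ser. 320, 2007, 471--547.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, second edition, Springer, 2008.

\bibitem[O]{O} E. M. O'Dorney, \emph{Reflection theorems for number rings}, arXiv:2107.04727.

\bibitem[OAI]{OAI} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, github.com/openai/math.

\bibitem[SST]{SST} A. Shankar, A. S\"odergren and N. Templier, \emph{Central values of zeta functions of non-Galois cubic fields}, arXiv:2107.10900.

\bibitem[Sh]{Sh} T. Shintani, \emph{On Dirichlet series whose coefficients are class numbers of integral binary cubic forms}, J. Math. Soc. Japan 24 (1972), 132--188.

\bibitem[TT]{TT} T. Taniguchi and F. Thorne, \emph{Orbital L-functions for the space of binary cubic forms}, Canad. J. Math. 65 (2013), 1320--1383; arXiv:1112.5030.

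\bibitem[Y]{Y} M. P. Young, \emph{Low-lying zeros of families of elliptic curves}, J. Amer. Math. Soc. 19 (2006), 205--250.

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier Formula on Shimura Curves}, Ann. of Math. Stud. 184, Princeton University Press, 2013.

\bibitem[Z]{Z} S.-W. Zhang, \emph{Heights of Heegner points on Shimura curves}, Ann. of Math. (2) 153 (2001), 27--147.

\end{thebibliography}

\end{document}
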